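\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dt}{\partial_t}
\newcommand{\la}{\lambda}

\begin{document}

\title[Normal form for the Kirchhoff-Poho\v{z}aev equation]{A short proof of the quasilinear normal form for the Kirchhoff-Poho\v{z}aev equation}
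\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haus and Marrocco proved that the Kirchhoff-Poho\v{z}aev equation on $\T^n$ has a normal form whose cubic and quintic terms preserve all Sobolev norms, with a bounded remainder of order seven. We give a short, self-contained proof of their theorem, in every dimension and at the same regularity. After a rescaling of the unknown and a change of time, the equation is semilinear and exactly cubic. One explicit polynomial map then puts it in normal form, and the whole quintic computation consists of four terms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with small solutions of the Kirchhoff-Poho\v{z}aev equation
\begin{equation}\label{KP}
\partial_{tt}u-\frac{\Delta u}{\big(1+c\int_{\T^n}|\nabla u|^2\,dx\big)^2}=0,\qquad c\in\R,
\end{equation}
on the torus $\T^n=(\R/2\pi\Z)^n$. Poho\v{z}aev \cite{P} singled it out among the equations of Kirchhoff type because it has a conservation law at the level of $H^2\times H^1$. Haus and Marrocco \cite{HM} proved that, in suitable coordinates, its terms of degree three and five transfer no energy between different Fourier spheres. For the standard Kirchhoff equation, the corresponding statement is true in degree three \cite{BH1} and false in degree five \cite{BH2}.

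The proof in \cite{HM} composes four changes of variables. The differential of each nonlinear one is inverted by a Neumann series, unbounded terms are followed through these expansions, and the last map is determined from a general quadrilinear ansatz. Our purpose is to prove the same theorem without these computations. The only outside results we use are the inverse function theorem and Picard's theorem for semilinear evolution equations.

\subsection{Main results}

Let $\Lambda:=\sqrt{-\Delta}$. We write $H^s:=H^s_0(\T^n,\C)$ for the Sobolev space of functions with zero mean, with norm $\|z\|_s:=\|\Lambda^sz\|_{L^2}$. We regard it as a real Hilbert space. The map $z\mapsto(z,\bar z)$ identifies it with the space $H^s_0(\T^n,\mathrm{c.c.})$ of \cite{HM}, so we only write the first component of each vector field. We denote by $z_\la$ the projection of $z$ on the Fourier modes $k$ of Euclidean length $|k|=\la$, and by $\|\cdot\|$ the $L^2$ norm. Set
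\[
\cH^s:=H_0^{s+\frac12}(\T^n,\R)\times H_0^{s-\frac12}(\T^n,\R),\qquad \D_1z:=-i\Lambda z,\qquad
m_0:=\begin{cases}1&\text{if }n=1,\\ \frac32&\text{if }n\geq2.\end{cases}
\]
The mean of $u$ decouples from \eqref{KP}, and the remaining part solves
\begin{equation}\label{system}
\dt u=v,\qquad \dt v=-\rho^{-2}\Lambda^2u,\qquad \rho:=1+c\|u\|_1^2 .
\end{equation}
A solution in $H^s$ is a curve in $C^0(I,H^s)\cap C^1(I,H^{s-1})$, where $I$ is an interval, and likewise for $\cH^s$.

The following is \cite[Theorem 1.1]{HM}, stated with explicit estimates.

\begin{theorem}\label{main}
There exist $r,C>0$, depending only on $n$ and $c$, and a map $\Phi$ defined on $U:=\{q\in H^{m_0}:\|q\|_{m_0}<r\}$, such that the following holds for every $s\geq m_0$.
\begin{enumerate}
\item[(i)] $\Phi$ is a real analytic diffeomorphism of $U\cap H^s$ onto an open subset of $\cH^s$, and $C^{-1}\|q\|_s\leq\|\Phi(q)\|_{\cH^s}\leq C\|q\|_s$. In particular, it is bounded and injective on the ball $B_r(H^s)$.
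\item[(ii)] For a curve $q(t)$ in $U\cap H^s$, the curve $\Phi(q(t))$ solves \eqref{system} if and only if
\begin{equation}\label{NF}
\dt q=\D_1q+\cZ(q)+\cR_{\geq7}(q),\qquad \cZ=\F\,\D_1+(1+\F)\cZ_3+\cZ_5 .
\end{equation}
Here $\F:U\to\R$ is analytic, with $|\F(q)|\leq C\|q\|_{m_0}^2$. The fields $\cZ_3,\cZ_5$ are bounded homogeneous polynomials on $H^s$, of degree three and five, and they commute with $\D_1$.
\item[(iii)] The truncated system $\dt q=\D_1q+\cZ(q)$ preserves every superaction $\|q_\la\|^2$, and hence every Sobolev norm.
\item[(iv)] $\cR_{\geq7}:U\cap H^s\to H^s$ is analytic, and $\|\cR_{\geq7}(q)_\la\|\leq C\|q\|_{m_0}^6\|q_\la\|$ for all $\la$. Thus it has only terms of homogeneity at least seven, and
\[
\|\cR_{\geq7}(q)\|_s\leq C\|q\|_{m_0}^6\|q\|_s .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Commutation means that $\cZ_j\circ e^{t\D_1}=e^{t\D_1}\circ\cZ_j$ for $j=3,5$. Thus $\cZ$ commutes with $\D_1$ when the scalar $\F$ is treated as a coefficient, which is the property established in \cite[Section 6.1]{HM}. Neither there nor here is $\F$ constant along the linear flow. Indeed, $\F\D_1$ contains the terms $\frac{ic}{2}\mu\la\big(\int q_\mu^2\,dx\big)q_\la$. The cubic transformation that would remove them has coefficients $c\la/4$, so it is unbounded on $H^s$ when $c\neq0$.
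\end{remark}

We also recover the two dynamical consequences drawn in \cite{HM}, on the lifespan and on the superactions.

\begin{corollary}\label{cor}
There exist $\varepsilon_0,C_1>0$, depending only on $n$ and $c$, with the following property. Let $s\geq m_0$, $(u_0,v_0)\in\cH^s$ and $0<\varepsilon:=\|(u_0,v_0)\|_{\cH^{m_0}}\leq\varepsilon_0$. Then \eqref{system} has a unique solution with these data for $|t|\leq C_1^{-1}\varepsilon^{-6}$. On this interval $\|(u,v)\|_{\cH^s}\leq C_1\|(u_0,v_0)\|_{\cH^s}$, and $q=\Phi^{-1}(u,v)$ satisfies, for all $\la$,
\begin{equation}\label{super}
e^{-C_1\varepsilon^6|t|}\|q_\la(0)\|^2\leq\|q_\la(t)\|^2\leq e^{C_1\varepsilon^6|t|}\|q_\la(0)\|^2 .
\end{equation}
\end{corollary}

\subsection{Historical background}

Equations of Kirchhoff type are locally well posed in $H^{3/2}\times H^{1/2}$; see Arosio and Panizzi \cite{AP}. Their quasilinear normal form was developed by Baldi and Haus \cite{BH1,BH2}, following ideas of Delort \cite{D}. Liu and Xiang \cite{LX} later constructed rational normal forms for the standard equation in one dimension.

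For \eqref{KP}, Boiti and Manfrin \cite{BM} found conservation laws of all orders. After \cite{HM} appeared, Campos, Killip and Vi\c{s}an \cite{CKV} and Bambusi, Haus, Marrocco and Procesi \cite{BHMP} obtained explicit integrals in involution, and a Lax pair was found in \cite{Lax}. Global well-posedness in $H^s\times H^{s-1}$ for $s\geq\frac32$ is proved in \cite{CKV}, which supersedes the existence statement in Corollary \ref{cor}. The paper \cite{BHMP} constructs a formal Birkhoff normal form to all orders for $n=1$, and convergent ones on suitable finite Fourier supports. These do not supply the bounded transformation of Theorem \ref{main}. To our knowledge, the only previous proof of that theorem is the one in \cite{HM}.

Several of our ingredients come from these works. The map in Section \ref{sec:prelim} is the block-diagonalization of \cite{BH1,HM}, written in closed form. The factorized equation \eqref{factor} appears in \cite{HM}, where its structure is identified as the source of a cancellation in degree five. The small divisor bound is that of \cite{BH1,HM}, and the quadratic quantities on Fourier spheres are, up to weights, those of \cite{BH3}. Absorbing a scalar factor into the time variable is a classical device, going back to Liouville's transformation, and the homological equations are those of Poincar\'e and Dulac. Our contribution is to combine these ingredients as described below.

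\subsection{Strategy of the proof}

\mbox{}\medskip

\noindent\textbf{Reduction to a cubic equation.}
A rescaling of $u$ and $v$ turns \eqref{system} into $\dt z=(1-cQ(z))(\D_1z+\B_3(z))$, where $Q$ is a scalar and $\B_3$ is cubic and bounded. We remove the scalar factor by a change of time before taking any normal form step, and restore it at the very end. The problem becomes semilinear, and the quintic terms that have to cancel in \cite{HM} are never generated.

\medskip
\noindent\textbf{The two normal form steps.}
We perform both steps with one map $q=z+G_3(z)+G_5(z)$, which gives the new variable in terms of the old one. The remainder is then a polynomial in $z$, and no differential has to be inverted. We let the frequencies take both signs, so that only two types of quintic monomials occur. Each has a divisor $\mu-\nu$ of the same kind as in degree three.

\medskip
\noindent\textbf{Estimates.}
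Every nonlinear field we meet acts on a Fourier sphere as $\alpha_\la z_\la+\beta_\la\bar z_\la$, with bounded scalars $\alpha_\la,\beta_\la$. This property is stable under composition and differentiation, and it gives the estimates for all $s$ at once.

\section{Functional setting}\label{sec:setting}

\subsection{Fourier spheres}

Let $\Gamma:=\{|k|:k\in\Z^n\setminus\{0\}\}$ and $\Sigma:=\Gamma\cup(-\Gamma)$. From now on, $\la$ ranges over $\Gamma$, while $\mu,\nu$ range over $\Sigma$. We use the bilinear pairing $\langle f,g\rangle:=\int_{\T^n}fg\,dx$. The projection $z\mapsto z_\la$ commutes with complex conjugation, and $\|z\|_s^2=\sum_\la\la^{2s}\|z_\la\|^2$. Define
\begin{equation}\label{AT}
A_\la:=\frac c2\la^2\langle z_\la,z_\la\rangle,\quad T_\la:=\frac c2\la^2\|z_\la\|^2,\qquad A_{-\la}:=-\bar A_\la,\quad T_{-\la}:=-T_\la,
\end{equation}
and
\begin{equation}\label{A}
A:=\sum_\mu A_\mu=ic\,\operatorname{Im}\langle\Lambda z,\Lambda z\rangle .
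\end{equation}
Note that $T_\mu$ and $iA$ are real. With $\theta:=2m_0-2\in\{0,1\}$, we have
\begin{equation}\label{l1}
\sum_\mu|\mu|^\theta|A_\mu|\leq\sum_\mu|\mu|^\theta|T_\mu|=|c|\,\|z\|_{m_0}^2 .
\end{equation}
The only divisors we need are
\[
\kappa_{\mu\nu}:=\frac1{2(\mu-\nu)}\quad\text{if }\mu\neq\nu,\qquad \kappa_{\mu\mu}:=0 .
\]
They satisfy
\begin{equation}\label{div}
|\kappa_{\mu\nu}|\leq\tfrac32\min\{|\mu|,|\nu|\}^\theta .
\end{equation}
This is clear if $\mu=\nu$ or $|\mu-\nu|\geq1$, which covers the case $n=1$. Otherwise $\mu$ and $\nu$ have the same sign and $\mu^2-\nu^2$ is a nonzero integer, so $|\mu-\nu|^{-1}\leq|\mu|+|\nu|\leq3\min\{|\mu|,|\nu|\}$.

\subsection{Tame vector fields}

Let $\MM$ be the real Banach algebra of the operators
\[
(Mz)_\la=\alpha_\la z_\la+\beta_\la\bar z_\la,\qquad \alpha_\la,\beta_\la\in\C,\qquad |M|:=\sup_\la\big(|\alpha_\la|+|\beta_\la|\big)<\infty .
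\]
We have $\|(Mz)_\la\|\leq|M|\,\|z_\la\|$, so $M$ has norm at most $|M|$ on every $H^s$. We call a vector field $P$ \emph{tame} if $P(z)=M(z)z$ for some continuous polynomial map $M:H^{m_0}\to\MM$. Such a field is a bounded polynomial on $H^s$ for every $s\geq m_0$.

\begin{lemma}\label{tame}
\begin{enumerate}
\item[(a)] Let $X,X'$ be any of the sequences $(A_\mu)$, $(\bar A_\mu)$, $(T_\mu)$, and let $z^*$ be $z$ or $\bar z$. If $|k_{\la\mu}|\leq C|\mu|^\theta$ and $|k_{\la\mu\nu}|\leq C|\mu\nu|^\theta$, then the fields with components
\[
\sum_\mu k_{\la\mu}X_\mu z^*_\la,\qquad \sum_{\mu,\nu}k_{\la\mu\nu}X_\mu X'_\nu z^*_\la
\]
are tame.
\item[(b)] Sums and homogeneous parts of tame fields are tame. If $P,\tilde P$ are tame, so are $P\circ\tilde P$ and $dP[\tilde P]:z\mapsto dP(z)[\tilde P(z)]$.
\item[(c)] Let $G(z)=M(z)z$ be tame, with $M(0)=0$, and let $\Psi:=\Id+G$. For small $r>0$, $\Psi$ maps a neighborhood $V$ of $0$ in $H^{m_0}$ bijectively onto $U=B_r(H^{m_0})$. For every $s\geq m_0$, it is an analytic diffeomorphism of $V\cap H^s$ onto $U\cap H^s$. Moreover,
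\begin{equation}\label{equiv}
\tfrac12\|z_\la\|\leq\|\Psi(z)_\la\|\leq\tfrac32\|z_\la\|\qquad\text{for all }z\in V,\ \la\in\Gamma .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{l1}, $z\mapsto(|\mu|^\theta X_\mu)_\mu$ is a continuous quadratic map from $H^{m_0}$ to $\ell^1(\Sigma)$. The coefficients of $z_\la^*$ are its images under bounded linear or bilinear maps into $\ell^\infty(\Gamma)$.

(b) The first claim is clear. If $P=M(z)z$ and $\tilde P=\tilde M(z)z$, then
\[
P\circ\tilde P=M(\tilde P(z))\tilde M(z)\,z,\qquad
dP[\tilde P]=\big(dM(z)[\tilde P(z)]+M(z)\tilde M(z)\big)z .
\]

(c) Apply the analytic inverse function theorem in $H^{m_0}$, and take $r$ so small that $|M|\leq\frac12$ on $V$. This gives \eqref{equiv}. We also have $\Psi^{-1}(q)=\big(\Id+M(\Psi^{-1}(q))\big)^{-1}q$, where the operator on the right is an analytic function of $q\in U$ with values in $\MM$. Hence $\Psi^{-1}$ is analytic from $U\cap H^s$ to $H^s$.
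\end{proof}

\section{Preliminary transformation}\label{sec:prelim}

In this section we reduce \eqref{system} to a cubic equation. Write $z=(\xi+i\zeta)/\sqrt2$ with $\xi,\zeta$ real, and define
\[
Q(z):=\|\xi\|_{1/2}^2,\qquad \B_3(z):=iA\,\bar z .
\]
The field $\B_3$ is tame by Lemma \ref{tame}(a).

\begin{lemma}\label{prelim}
For $s\geq1$, the map $\Phi_0:z\mapsto(u,v)$ given by
\begin{equation}\label{Phi0}
u=\rho^{\frac12}\Lambda^{-\frac12}\xi,\qquad v=\rho^{-\frac12}\Lambda^{\frac12}\zeta,\qquad \rho=\frac1{1-cQ(z)},
\end{equation}
is an analytic diffeomorphism of $\{z\in H^s:cQ(z)<1\}$ onto $\{(u,v)\in\cH^s:1+c\|u\|_1^2>0\}$. It conjugates \eqref{system} to
\begin{equation}\label{factor}
\dt z=\big(1-cQ(z)\big)\big(\D_1z+\B_3(z)\big).
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{Phi0} we get $1+c\|u\|_1^2=1+c\rho Q=\rho$, so this $\rho$ is the same as in \eqref{system}. Conversely, given $(u,v)$ with $\rho:=1+c\|u\|_1^2>0$, put
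\[
z=\tfrac1{\sqrt2}\big(\rho^{-\frac12}\Lambda^{\frac12}u+i\rho^{\frac12}\Lambda^{-\frac12}v\big).
\]
Then $1-cQ(z)=1/\rho$. Thus the two analytic maps are inverse to each other.

Since $s\geq1$, the function $\rho$ is $C^1$ along solutions of either system. Differentiating the formula for $z$ shows that \eqref{system} is equivalent to
\begin{equation}\label{inter}
\dt z=\frac1\rho\Big(\D_1z-\frac{\dt\rho}2\,\bar z\Big).
\end{equation}
It remains to check that $\dt\rho=-2iA$ along solutions of either system. By \eqref{A}, we have $-iA=c\langle\Lambda\xi,\Lambda\zeta\rangle$. If \eqref{system} holds, then
\[
\dt\rho=2c\langle\Lambda^{\frac32}u,\Lambda^{\frac12}v\rangle=2c\langle\Lambda\xi,\Lambda\zeta\rangle=-2iA .
\]
If \eqref{factor} holds, then $\dt\xi=\rho^{-1}(\Lambda\zeta+iA\xi)$, and so
\[
\dt\rho=2c\rho^2\langle\Lambda\xi,\dt\xi\rangle=-2iA\,\rho\,(1-cQ)=-2iA. \qedhere
\]
\end{proof}

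The factor in \eqref{factor} is a positive scalar. In the time $\tau$ defined by $d\tau=(1-cQ(z))\,dt$, the equation becomes
\begin{equation}\label{cubic}
\partial_\tau z=\D_1z+\B_3(z).
\end{equation}

\section{Normal form: first step}\label{sec:first}

We now solve the cubic homological equation for \eqref{cubic}. For a vector field $P$, set
\[
\cL P(z):=dP(z)[\D_1z]-\D_1P(z)=\frac{d}{dt}\Big|_{t=0}e^{-t\D_1}P(e^{t\D_1}z).
\]
Identities involving $\cL$ are understood for trigonometric polynomials $z$, so that all sums in them are finite. The flow $e^{t\D_1}$ multiplies $z_\la$ by $e^{-i\la t}$ and $A_\mu$ by $e^{-2i\mu t}$, and it fixes $T_\mu$. Therefore the following monomial fields are eigenvectors of $\cL$:
\begin{equation}\label{eigen}
\begin{array}{ll}
A_\mu\bar z_\la\ \text{ and }\ A_\mu T_\nu\bar z_\la,&\text{with eigenvalue }-2i(\mu-\la),\\[3pt]
A_\mu\bar A_\nu z_\la,&\text{with eigenvalue }-2i(\mu-\nu).
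\end{array}
\end{equation}
We shall use the scalars
\begin{equation}\label{ghp}
g_\la:=\sum_\mu\kappa_{\mu\la}A_\mu,\qquad h_\la:=\sum_\mu\kappa_{\mu\la}T_\mu,\qquad p_\la:=\sum_\mu\kappa_{\mu\la}|A_\mu|^2 ,
\end{equation}
the last two of which are real.

\begin{lemma}[First step]\label{first}
The fields
\begin{equation}\label{Z3}
G_3(z)_\la:=g_\la\bar z_\la,\qquad \cZ_3(z)_\la:=iA_\la\bar z_\la
\end{equation}
are tame, and $\B_3+\cL G_3=\cZ_3$.
\end{lemma}

\begin{proof}
Tameness follows from \eqref{div} and Lemma \ref{tame}(a). By \eqref{eigen}, $(\cL G_3)_\la=-i\sum_{\mu\neq\la}A_\mu\bar z_\la=i(A_\la-A)\bar z_\la$.
\end{proof}

\section{Normal form: second step}\label{sec:second}

The first step leaves the quintic field $W:=dG_3[\B_3]-d\cZ_3[G_3]$, which we normalize next.

\begin{lemma}[Second step]\label{second}
There is a tame field $G_5$, homogeneous of degree five, such that $W+\cL G_5=\cZ_5$, where $\cZ_5$ is the tame field
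\begin{equation}\label{Z5}
\cZ_5(z)_\la:=-ip_\la z_\la+2ih_\la A_\la\bar z_\la .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{AT}, if $w_\la=\gamma\bar z_\la$ with $\gamma\in\C$, then $dA_\la[w]=2\gamma T_\la$. Hence $dA_\la[G_3]=2g_\la T_\la$. Since $iA$ is real, we also get $dA_\mu[\B_3]=2iA\,T_\mu$ for both signs of $\mu$, and so $dg_\la[\B_3]=2iA\,h_\la$. The product rule gives
\[
dG_3[\B_3]_\la=iAg_\la z_\la+2iAh_\la\bar z_\la,\qquad
d\cZ_3[G_3]_\la=iA_\la\bar g_\la z_\la+2iT_\la g_\la\bar z_\la .
\]
We expand these four terms, writing $A=-\sum_\nu\bar A_\nu$ in the first and $A=\sum_\mu A_\mu$ in the second. This yields
\begin{equation}\label{W}
W_\la=i\sum_{\mu,\nu}\big(a_{\la\mu\nu}\,A_\mu\bar A_\nu z_\la+b_{\la\mu\nu}\,A_\mu T_\nu\bar z_\la\big),
\end{equation}
with the real coefficients
\[
a_{\la\mu\nu}:=-\kappa_{\mu\la}-\delta_{\mu\la}\kappa_{\nu\la},\qquad
b_{\la\mu\nu}:=2\kappa_{\nu\la}-2\delta_{\nu\la}\kappa_{\mu\la},
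\]
where $\delta$ is the Kronecker symbol. Define
\begin{equation}\label{G5}
G_5(z)_\la:=\sum_{\mu,\nu}\big(\kappa_{\mu\nu}a_{\la\mu\nu}\,A_\mu\bar A_\nu z_\la+\kappa_{\mu\la}b_{\la\mu\nu}\,A_\mu T_\nu\bar z_\la\big).
\end{equation}
By \eqref{eigen}, adding $\cL G_5$ to \eqref{W} removes the monomials of the first type with $\nu\neq\mu$ and those of the second type with $\mu\neq\la$. The surviving coefficients are $a_{\la\mu\mu}=-\kappa_{\mu\la}$ and $b_{\la\la\nu}=2\kappa_{\nu\la}$, which gives \eqref{Z5}.

It remains to prove tameness. The coefficient $a_{\la\mu\nu}$ equals $-\kappa_{\mu\la}$ if $\mu\neq\la$, and $-\kappa_{\nu\mu}$ if $\mu=\la$. Similarly, $b_{\la\mu\nu}$ equals $2\kappa_{\nu\la}$ or $-2\kappa_{\mu\nu}$. Thus \eqref{div} gives
\[
|a_{\la\mu\nu}|\leq\tfrac32|\mu|^\theta,\quad |\kappa_{\mu\nu}|\leq\tfrac32|\nu|^\theta,\qquad
|b_{\la\mu\nu}|\leq3|\nu|^\theta,\quad |\kappa_{\mu\la}|\leq\tfrac32|\mu|^\theta .
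\]
All the coefficients of $G_5$ and $\cZ_5$ are therefore bounded by $\frac92|\mu\nu|^\theta$, and Lemma \ref{tame}(a) applies.
\end{proof}

\begin{remark}
A symmetry explains the form of \eqref{W}. Equation \eqref{cubic} is equivariant under $z\mapsto iz$, which changes the sign of every $A_\mu$, and $G_3,\cZ_3,W$ inherit this equivariance. It excludes the monomials $A_\mu A_\nu\bar z_\la$, whose divisors $\mu+\nu-\la$ involve three frequencies. The factor $1-cQ$ does not have this symmetry, which is the reason for removing it first.
\end{remark}

\section{Proof of the main results}\label{sec:proof}

We put the two steps together by setting
\[
\Psi:=\Id+G_3+G_5,\qquad \Phi:=\Phi_0\circ\Psi^{-1}.
\]
Let $V$ and $U$ be as in Lemma \ref{tame}(c). By \eqref{equiv}, we may take $r$ so small that $\|z\|_{m_0}\leq1$ and $|c|Q(z)\leq\frac12$ on $V$.

\begin{proposition}\label{conj}
There is a tame field $R$, with only terms of degree at least seven, such that for every $s\geq m_0$ the map $\Psi$ is a bijection between the solutions of \eqref{cubic} in $V\cap H^s$ and the solutions in $U\cap H^s$ of
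\begin{equation}\label{tauNF}
\partial_\tau q=\D_1q+\cZ_3(q)+\cZ_5(q)+R(\Psi^{-1}(q)).
\end{equation}
\end{proposition}

\begin{proof}
Let $z$ be a trigonometric polynomial. By the definition of $\cL$ and Lemmas \ref{first} and \ref{second},
\begin{align*}
d\Psi[\D_1z+\B_3]-\D_1\Psi
&=(\B_3+\cL G_3)+(dG_3[\B_3]+\cL G_5)+dG_5[\B_3]\\
&=\cZ_3+(d\cZ_3[G_3]+\cZ_5)+dG_5[\B_3]\\
&=(\cZ_3+\cZ_5)\circ\Psi+R,
\end{align*}
where we define
\[
R:=dG_5[\B_3]-\big(\cZ_3\circ\Psi-\cZ_3-d\cZ_3[G_3]\big)-\big(\cZ_5\circ\Psi-\cZ_5\big).
\]
Each of the three terms of $R$ is tame by Lemma \ref{tame}(b), and each starts at degree seven.

Both \eqref{cubic} and \eqref{tauNF} are perturbations of the generator $\D_1$ of a unitary group by a locally Lipschitz field on $H^s$. By Picard's theorem, they have unique local solutions, depending continuously on the data. Both leave invariant the finite-dimensional spaces $\{z:z_\la=0\text{ for }\la>K\}$, and on these spaces the identity above says that $\Psi$ intertwines the two local flows. By density, the same holds on $V\cap H^s$. Since $\Psi:V\cap H^s\to U\cap H^s$ is a homeomorphism, the claim follows.
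\end{proof}

\subsection{Proof of Theorem \ref{main}}

Item (i) follows from Lemma \ref{prelim} and Lemma \ref{tame}(c). For the two-sided bound, use \eqref{Phi0}, \eqref{equiv} and the fact that $\frac23\leq\rho\leq2$ on $V$.

For (ii), define
\[
\F:=-c\,Q\circ\Psi^{-1},\qquad \cR_{\geq7}:=\F\cZ_5+(1+\F)\,R\circ\Psi^{-1}.
\]
These maps are analytic, and $|\F(q)|\leq C\|q\|_{m_0}^2$ by \eqref{equiv}. The right-hand side of \eqref{NF} is $1+\F$ times that of \eqref{tauNF}. Moreover, $1+\F(q)=1-cQ(z)\in[\frac12,\frac32]$ when $q=\Psi(z)$. Hence the change of time that takes \eqref{factor} to \eqref{cubic} also takes \eqref{NF} to \eqref{tauNF}, and the conjugacy follows from Lemma \ref{prelim} and Proposition \ref{conj}. The flow $e^{t\D_1}$ fixes $h_\la$ and $p_\la$, and it multiplies both $z_\la$ and $A_\la\bar z_\la$ by $e^{-i\la t}$. So it commutes with $\cZ_3$ and $\cZ_5$.

For (iii), by \eqref{Z3} and \eqref{Z5} the truncated system reads
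\[
\dt q_\la=-i\big((1+\F)\la+p_\la\big)q_\la+i\,(1+\F+2h_\la)\,A_\la\bar q_\la ,
\]
with all the scalars evaluated at $q$. The two coefficients in parentheses are real, and so are $\langle q_\la,\bar q_\la\rangle$ and $A_\la\langle\bar q_\la,\bar q_\la\rangle=\frac c2\la^2|\langle q_\la,q_\la\rangle|^2$. Therefore
\[
\dt\|q_\la\|^2=2\operatorname{Re}\langle\dt q_\la,\bar q_\la\rangle=0 .
\]

For (iv), tameness gives $\|\cZ_5(q)_\la\|\leq C\|q\|_{m_0}^4\|q_\la\|$ on $U$ and $\|R(z)_\la\|\leq C\|z\|_{m_0}^6\|z_\la\|$ on $V$. Together with \eqref{equiv} and the bound on $\F$, these give the stated estimate. \qed

\subsection{Proof of Corollary \ref{cor}}

For small $\varepsilon_0$ we have $2C\varepsilon_0<r$, and the data equal $\Phi(q(0))$ with $q(0)\in U\cap H^s$ and $\|q(0)\|_{m_0}\leq C\varepsilon$. By Lemma \ref{prelim} and the change of time, local existence and uniqueness reduce to Picard's theorem for \eqref{cubic}, whose solutions persist while they are bounded in $H^s$. As long as $\|q(t)\|_{m_0}\leq2C\varepsilon$, items (iii) and (iv) give
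\[
\big|\dt\|q_\la\|^2\big|\leq2\|\cR_{\geq7}(q)_\la\|\,\|q_\la\|\leq C_1\varepsilon^6\|q_\la\|^2
\]
for a large enough $C_1$, and \eqref{super} follows. For $|t|\leq C_1^{-1}\varepsilon^{-6}$, summing over $\la$ yields $\|q(t)\|_\sigma\leq\sqrt e\,\|q(0)\|_\sigma$ for $\sigma=m_0$ and $\sigma=s$. Since $\sqrt e<2$, a continuity argument extends the solution and these bounds to the whole interval. The estimate for $(u,v)$ follows from item (i). \qed

\end{document}
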